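\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\DaC}{\operatorname{DaC}}

\begin{document}

\title[Gibbs properties of divide and color models]
{Gibbs properties of divide and color models:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\DaC(q)$ model on $\Z^d$, the clusters of a random-cluster
configuration with parameters $p$ and $q$ receive independent spins, each
equal to $i$ with probability $a_i$. B\'alint proved that, unless every $a_i$
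equals $1/q$, the law of the spins is never $k$-Markovian, is Gibbsian for
small $p$, and is non-Gibbsian for large $p$.

We give a short proof of this theorem, with the same bounds on $p$. Bayes'
rule expresses the conditional law of the spins in a finite set through the
probability that all edges touching the set are closed. The negative
statements then come from one exact identity, and the positive ones from an
induction on the number of edges. The proof requires neither $q\ge1$ nor
uniqueness of the random-cluster measure.
\end{abstract}

\maketitle

\section{Introduction}

Several lattice spin systems can be built by cutting the lattice into random
clusters and then coloring the clusters independently. Random-cluster
configurations with an integer cluster weight $q$, colored uniformly with $q$
colors, give the Potts model (see \cite{GHM,Grimmett}). Merging some of the
colors gives the fuzzy Potts model \cite{MVV,H03}, and starting instead from
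Bernoulli percolation gives H\"aggstr\"om's divide and color model \cite{H01}.

The following model contains all three. Fix $d\ge2$, $p\in(0,1)$, $q>0$, a spin
space $S=\{1,\dots,s\}$ with $s\ge2$, and numbers $a_1,\dots,a_s\in(0,1)$ with
sum $1$. Let $Y$ be a bond configuration on $\Z^d$ whose law is a
random-cluster measure with parameters $p$ and $q$. Give the open clusters of
$Y$, finite or not, independent spins with law $(a_i)_{i\in S}$, and let $X_x$
be the spin of the cluster of the vertex $x$. We denote the joint law of
$(X,Y)$ by $\P$ and the law of $X$ by $\mu$. This is the \emph{$\DaC(q)$ model}.

If every $a_i$ equals $1/q$, this is the Potts model. B\'alint \cite{Balint}
showed that in all other cases $\mu$ is not $k$-Markovian for any $k$, and that
it is a Gibbs measure for small $p$ but not for large $p$. He assumed that
$q\ge1$ and that the random-cluster measure is unique. His proof extends
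H\"aggstr\"om's arguments in \cite{H01,H03}. It identifies the law of $Y$ given
the entire spin configuration by a limiting procedure, establishes a
factorization across ``quasi-closed barriers,'' and searches for such a barrier
with a three-stage coupling of three configurations.

We prove the same theorem without these steps. We condition on finitely many
spins only, and we study a single quantity: the conditional probability that
all edges touching a finite set $W$ are closed. It determines the conditional
law of the spins in $W$ (Lemma~\ref{lem:bayes}). For the negative results, we
compare its values at two configurations and obtain the exact
formula~\eqref{eq:cross}. For the positive results, we write it as an average of
products with one factor for each spin value, and control each factor by a short
induction (Lemma~\ref{lem:influence}). The bounds on $p$ are those of
\cite{Balint}, and we do not narrow the gaps between them. On the other hand,
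the two assumptions on the random-cluster measure disappear.

Several ideas are taken from earlier work. Lemma~\ref{lem:cond} is a form of
the observation, made in \cite{H03,Balint}, that conditioning on the spins
changes the cluster weight from $q$ to $qa_i$. The wall with a hole, the use of
positive association and of uniqueness of the infinite cluster to connect its
two sides, and the choice of comparison measures also come from
\cite{H01,H03,Balint}; our pair of configurations is a variant of theirs.
Isolating a vertex is the device by which nonnullness is proved in
\cite{H01,Balint}, and Lemma~\ref{lem:bayes} turns it into an identity. A
formula of the same kind underlies the mean-field analysis in \cite{HK}.
Lemma~\ref{lem:influence} is a disagreement percolation bound in the spirit of
\cite{BM}, with the coupling replaced by a recursion. Testing Gibbsianness on
finite conditionings is the viewpoint of \cite{DN}. The results that we use
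without proof are the standard facts (F1)--(F4) below, all of which are also
used in \cite{Balint}.

\section{Definitions and main results}

\subsection{Random-cluster measures}

We identify a set $V\subset\Z^d$ with the subgraph that it induces, and write
$\partial V$ for the set of vertices outside $V$ with a neighbor in $V$. Let
$\Lambda_n=\{-n,\dots,n\}^d$ and $B_n=\Lambda_n\setminus\Lambda_{n-1}$. The
event that all edges with an endvertex in $V$ are closed is denoted by $I_V$.
The event that an open path, possibly of length zero, joins $U$ to $B$ is
denoted by $U\lra B$. Throughout,
\[
v=\frac{p}{1-p},
\]
and $v'$, $\bar v$ are obtained in the same way from $p'$, $\bar p$.

\begin{Definition}
Let $G=(V,E)$ be a finite graph, $\pi$ a partition of $V$, and $r>0$. The
probability measure $\Phi^{G,\pi}_{p,r}$ on $\{0,1\}^E$ is given by
\[
\Phi^{G,\pi}_{p,r}(\eta)\propto v^{|\eta|}\,r^{N(\eta,\pi)},
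\]
where $|\eta|$ is the number of open edges and $N(\eta,\pi)$ is the number of
open clusters after each class of $\pi$ has been glued into one vertex. We call
$\pi$ a \emph{boundary condition on $B\subset V$} if every vertex outside $B$
forms a class by itself. We write $\pi=0$ if all classes are singletons, and
$\pi=B$ for the boundary condition on $B$ in which $B$ is one class.
\end{Definition}

Conditioning an edge to be closed amounts to deleting it. Conditioning it to be
open amounts to deleting it and merging the classes of its endvertices. For
$r=1$ we get Bernoulli percolation, whatever $\pi$ is.

\begin{Definition}\label{def:dlr}
The law of $Y$ is a \emph{random-cluster measure} for $\Z^d$ with parameters $p$
and $q$ if the following holds for every finite subgraph $G$ of $\Z^d$. Given
the configuration $\zeta$ on the edges not in $G$, the law of $Y$ on $G$ is
$\Phi^{G,\pi}_{p,q}$, where $\pi$ is the partition \emph{induced by $\zeta$}:
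two vertices are in the same class if an open path of $\zeta$ joins them.
\end{Definition}

This is equivalent to the single-edge definition used in \cite{Balint}; see
\cite[Lemma 6.18]{GHM}. We need the following facts, for which
\cite[Chapters 3--5]{Grimmett} is a general reference.

\smallskip\noindent
(F1) \emph{Comparison.} Let $G$ be a subgraph of a finite graph $G'$, and let
each class of $\pi$ lie in a class of $\pi'$. If
\begin{equation}\label{eq:comp}
v\le v',\qquad v/r\le v'/r',\qquad \max\{r,r'\}\ge1,
\end{equation}
then $\Phi^{G',\pi'}_{p',r'}$ stochastically dominates $\Phi^{G,\pi}_{p,r}$ on
the edges of $G$. This is a direct application of Holley's theorem
\cite[Theorem 4.8]{GHM}: given all other edges, the odds that an edge is open
are $v$ if its endvertices are already connected and $v/r$ if not, and
\eqref{eq:comp} also implies $v/r\le v'$.

\smallskip\noindent
(F2) \emph{Free and wired measures.} For $r\ge1$, the measures
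$\Phi^{\Lambda_n,0}_{p,r}$ and $\Phi^{\Lambda_n,B_n}_{p,r}$ converge weakly to
measures $\Phi^0_{p,r}$ and $\Phi^1_{p,r}$ that are invariant under the
symmetries of $\Z^d$. The two limits have the same percolation threshold
$p_c(r,d)$. In particular, for $p<p_c(r,d)$ all clusters are finite
$\Phi^1_{p,r}$-almost surely.

\smallskip\noindent
(F3) \emph{Uniqueness and positive association.} For $r\ge1$, there is
$\Phi^0_{p,r}$-almost surely at most one infinite cluster \cite{BK}. Increasing
events are positively correlated under $\Phi^0_{p,r}$, also after conditioning
finitely many edges to be closed.

\smallskip
Let $\cH=\{x\in\Z^d:x_1\ge1\}$ and $u=(1,0,\dots,0)$. For $r\ge1$, put
\[
\theta^{\cH}(p,r)=\inf_F\,\Phi^0_{p,r}(u\lra\infty\text{ in }\cH\mid
\text{all edges of $F$ are closed}),
\]
where $F$ runs over the finite sets of edges not in $\cH$, and put
$p_c^{\cH}(r,d)=\sup\{p:\theta^{\cH}(p,r)=0\}$. By (F3), the infimum is the
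limit as $F$ increases to the set of all edges not in $\cH$. This is how we read
the conditioning on a null event in the definition of $p_c^{\cH}$ in
\cite{Balint}. One could read it instead as the limit of the measures
$\Phi^{\cH\cap\Lambda_n,0}_{p,r}$. By (F1) this can only raise the threshold, so
Theorem~\ref{thm:main} covers that reading as well.

\smallskip\noindent
(F4) \emph{Bernoulli percolation in a half-space} \cite{BGN,GM}. We have
$p_c^{\cH}(1,d)=p_c(1,d)$.

\subsection{Main results}

\begin{Definition}
Consider the conditional probabilities $\P(X_W=\kappa\mid X_{\Z^d\setminus W})$,
for finite $W\subset\Z^d$ and $\kappa\in S^W$. The measure $\mu$ is
\emph{$k$-Markovian} if each of them has a version that depends only on the
spins within graph distance $k$ of $W$. It is \emph{quasilocal} if each of them
has a version that is continuous in the product topology. It is \emph{uniformly
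nonnull} if those with $|W|=1$ have versions bounded below by a common positive
constant.
\end{Definition}

\begin{Proposition}\label{prop:nonnull}
The measure $\mu$ is uniformly nonnull.
\end{Proposition}

Suppose that not all $a_i$ equal $1/q$. Among the spins $i$ with $a_i\ne1/q$,
let $\ell$ be one for which $a_i$ is smallest. For $q\ge1$ and a unique
random-cluster measure, the following is \cite[Theorem 2.7]{Balint}.

\begin{Theorem}\label{thm:main}
Let $d\ge2$, $p\in(0,1)$ and $q>0$, and let the law of $Y$ be any random-cluster
measure for $\Z^d$ with parameters $p$ and $q$. Suppose that not all $a_i$ equal
$1/q$.
\begin{enumerate}
\item[1.] There is no $k\ge1$ for which $\mu$ is $k$-Markovian.
\item[2.] If $a_\ell>1/q$, then $\mu$ is
 \begin{enumerate}
 \item[(a)] quasilocal for $p<p_c(qa_\ell,d)$;
 \item[(b)] not quasilocal for $p>p_c^{\cH}(qa_\ell,d)$.
 \end{enumerate}
\item[3.] If $a_\ell<1/q$, then $\mu$ is
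 \begin{enumerate}
 \item[(a)] quasilocal for
 $p<\dfrac{p_c(1,d)\,qa_\ell}{p_c(1,d)\,qa_\ell+1-p_c(1,d)}$;
 \item[(b)] not quasilocal for $p>p_c(1,d)$.
 \end{enumerate}
\end{enumerate}
\end{Theorem}

As in \cite{Balint}, we call a measure \emph{Gibbs} if it is quasilocal and
uniformly nonnull; see \cite[Theorem 2.12]{EFS} for the equivalence with the
definition by potentials.

\begin{Corollary}
The measure $\mu$ is Gibbs in cases \textup{2(a)} and \textup{3(a)}, and is not
Gibbs in cases \textup{2(b)} and \textup{3(b)}.
\end{Corollary}

\section{Useful tools}

Write $q_i=qa_i$. For finite $\Lambda$, the event $I_\Lambda$ has positive
probability, and hence so does every spin configuration on $\Lambda$.

\begin{Lemma}\label{lem:cond}
Let $\Lambda\subset\Z^d$ be finite, $\xi\in S^\Lambda$, and $G$ a subgraph of
$\Lambda$. Let $G_i$ be the subgraph of $G$ induced by the vertices with spin
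$i$ in $\xi$. Condition on $X_\Lambda=\xi$ and on the configuration $\zeta$ of
$Y$ on the edges not in $G$. Then the edges of $G$ between different spins are
closed, and the restrictions of $Y$ to $G_1,\dots,G_s$ are independent with laws
$\Phi^{G_i,\pi_i}_{p,q_i}$, where $\pi_i$ is induced by $\zeta$.
\end{Lemma}

\begin{proof}
Given $\zeta$, a configuration $\eta$ on $G$ has weight $v^{|\eta|}$ times a
factor $q$ for each cluster that meets $G$. Given $Y$, the event $X_\Lambda=\xi$
requires $\xi$ to be constant on clusters, and then its probability has a factor
$a_i$ for each cluster of spin $i$ that meets $\Lambda$. The clusters that miss
$G$ do not depend on $\eta$. So, if $\eta$ opens no edge between different
spins, its conditional weight is proportional to
$\prod_i v^{|\eta_i|}q_i^{N(\eta_i,\pi_i)}$, where $\eta_i$ is its restriction
to $G_i$.
\end{proof}

Next, fix a finite set $W$. For $\kappa\in S^W$, $\xi\in S^{\Z^d}$ and $n$ so
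large that $W\cup\partial W\subset\Lambda_n$, define
\[
g_n^\kappa(\xi)=\P(X_W=\kappa\mid X=\xi\text{ on }\Lambda_n\setminus W),
\qquad
h_n(\xi)=\P(I_W\mid X=\xi\text{ on }\Lambda_n).
\]
By the tower property, $g_n^\kappa(\xi)$ is the average of any version of
$\P(X_W=\kappa\mid X_{\Z^d\setminus W})$ over the event
$\{X=\xi\text{ on }\Lambda_n\setminus W\}$. By martingale convergence,
$g_n^\kappa(X)$ tends to this conditional probability almost surely. Let
$\kappa\xi$ denote $\xi$ with its spins in $W$ replaced by $\kappa$, and let
$a^\kappa=\prod_{x\in W}a_{\kappa_x}$.

\begin{Lemma}\label{lem:bayes}
We have
\begin{equation}\label{eq:bayes}
g_n^\kappa(\xi)=\frac{a^\kappa/h_n(\kappa\xi)}
{\sum_{\kappa'\in S^W}a^{\kappa'}/h_n(\kappa'\xi)} .
\end{equation}
Moreover, $h_n\ge\delta^{|W|}$ and $g_n^\kappa\ge a^\kappa\delta^{|W|}$, where
$\delta>0$ depends only on the parameters of the model.
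\end{Lemma}

\begin{proof}
On $I_W$ each vertex of $W$ is a cluster by itself, and so it is colored
independently of everything else. Hence, with
$C=\{X=\xi\text{ on }\Lambda_n\setminus W\}$,
\[
g_n^\kappa(\xi)\,h_n(\kappa\xi)=\P(I_W,\,X_W=\kappa\mid C)
=a^\kappa\,\P(I_W\mid C).
\]
By Lemma~\ref{lem:cond}, given $X_{\Lambda_n}$ and all other edges, an edge of
$\Lambda_n$ is open with odds at most $b=v\max\{1,1/q_1,\dots,1/q_s\}$.
Therefore $h_n\ge\delta^{|W|}$ with $\delta=(1+b)^{-2d}$. Since $\P(I_W\mid C)$
does not depend on $\kappa$, we get \eqref{eq:bayes}. Since it is an average of
values of $h_n$, and $h_n\le1$, we get the bound on $g_n^\kappa$.
\end{proof}

The last lemma bounds the influence of boundary conditions. It allows $r<1$.

\begin{Lemma}\label{lem:influence}
Suppose that $(p,r)$ and $(p',r')$ satisfy \eqref{eq:comp}. Let $U$ and $B$ be
sets of vertices of a finite graph $G$, and let $A$ be an event that depends
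only on edges with both endvertices in $U$. As $\pi$ ranges over the boundary
conditions on $B$, the numbers $\Phi^{G,\pi}_{p,r}(A)$ stay in an interval of
length at most $\Phi^{G,B}_{p',r'}(U\lra B)$.
\end{Lemma}

\begin{proof}
We use induction on the number of edges. If $U$ meets $B$, the bound equals $1$.
If no edge touches $B$, the measure does not depend on $\pi$. Otherwise, choose
an edge $e=\langle x,y\rangle$ with $x\in B$. Since $x\notin U$, the event $A$
does not depend on $e$. Put $B^0=B$ and $B^1=B\cup\{y\}$, and let
$[\alpha_j,\beta_j]$ be the smallest interval that contains
$\Phi^{G-e,\pi}_{p,r}(A)$ for all boundary conditions $\pi$ on $B^j$. A boundary
condition on $B^0$ is also one on $B^1$, so $\alpha_1\le\alpha_0$ and
$\beta_0\le\beta_1$.

Let $\pi$ be a boundary condition on $B$. Under $\Phi^{G,\pi}_{p,r}$, the
conditional probability of $A$ lies in $[\alpha_0,\beta_0]$ if $e$ is closed,
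and in $[\alpha_1,\beta_1]$ if $e$ is open. By (F1), $e$ is open with
probability at most $t=\Phi^{G,B}_{p',r'}(e\text{ is open})$. Consequently,
\[
(1-t)\alpha_0+t\alpha_1\le\Phi^{G,\pi}_{p,r}(A)\le(1-t)\beta_0+t\beta_1 .
\]
By the induction hypothesis, the two bounds differ by at most
\[
(1-t)\,\Phi^{G-e,B^0}_{p',r'}(U\lra B^0)+t\,\Phi^{G-e,B^1}_{p',r'}(U\lra B^1).
\]
This is $\Phi^{G,B}_{p',r'}(U\lra B)$, decomposed according to the state of $e$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:nonnull}]
Take $|W|=1$ and let $n\to\infty$ in the bound $g_n^\kappa\ge a^\kappa\delta$.
\end{proof}

Parts 2 and 3 of the theorem can be treated together. Define $\bar q$ and
$\bar p$ by
\[
\bar q=\max\{q_\ell,1\},\qquad \bar v/\bar q=v/q_\ell .
\]
Thus $(\bar p,\bar q)=(p,q_\ell)$ in part 2, while $\bar q=1$ and
$\bar p=p/(p+(1-p)q_\ell)$ in part 3. The hypotheses of 2(a) and 3(a) both say
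that $\bar p<p_c(\bar q,d)$. By (F4), those of 2(b) and 3(b) both say that
$p>p_c^{\cH}(\bar q,d)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 1, 2(b) and 3(b)]
Take $W=\{0\}$, a spin $m\ne\ell$, and integers $n>k\ge1$. Consider the box $R$
and the face $D$ of its boundary given by
\[
R=\{1,\dots,k\}\times\{-k,\dots,k\}^{d-1},\qquad
D=\{0\}\times\{-k,\dots,k\}^{d-1}.
\]
Let $\sigma$ equal $m$ on $D$ and $\ell$ elsewhere, and let $\tau$ equal $m$ on
$\partial R$ and $\ell$ elsewhere (Figure~\ref{fig}). The two configurations
agree on $\Lambda_k$. For $\xi\in\{\sigma,\tau\}$, we compute $h_n$ with each of
the spins $m$ and $\ell$ placed at the origin.

\begin{figure}[ht]
\[
\begin{array}{ccccccc}
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&m&m&\ast&m&m&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
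\end{array}
\qquad\qquad
\begin{array}{ccccccc}
\cdot&m&m&m&m&m&\cdot\\
m&\cdot&\cdot&\cdot&\cdot&\cdot&m\\
m&\cdot&\cdot&\cdot&\cdot&\cdot&m\\
\cdot&m&m&\ast&m&m&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot
\end{array}
\]
\caption{The configurations $\sigma$ (left) and $\tau$ (right) for $d=k=2$.
Dots stand for spin $\ell$, the star is the origin, and the first coordinate
points upward.}\label{fig}
\end{figure}

In both $m\sigma$ and $m\tau$, the set $D$ has spin $m$ and
$\partial D\subset\Lambda_n$ has spin $\ell$, so all edges leaving $D$ are
closed. Lemma~\ref{lem:cond} with $G=D$ gives
\begin{equation}\label{eq:m}
h_n(m\sigma)=h_n(m\tau)=\Phi^{D,0}_{p,q_m}(I_{\{0\}}).
\end{equation}

In $\ell\xi$, the only edges at the origin that can be open are those to $u$ and
$-u$. Apply Lemma~\ref{lem:cond} to these two edges. Relative to both being
closed, opening a specified one has weight $v/q_\ell$. Opening both has weight
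$v^2/q_\ell$ if $u$ and $-u$ are connected without them, and $v^2/q_\ell^2$ if
not. Summing over the four states, we obtain
\begin{equation}\label{eq:l}
\frac1{h_n(\ell\xi)}=\Bigl(1+\frac v{q_\ell}\Bigr)^2
+(q_\ell-1)\frac{v^2}{q_\ell^2}\,c_n(\xi),
\end{equation}
where
$c_n(\xi)=\P(u\lra-u\mid I_{\{0\}},\ X=\ell\xi\text{ on }\Lambda_n)$.
For $\xi=\tau$, this conditioning closes all edges leaving $R$, so
$c_n(\tau)=0$. Now \eqref{eq:bayes}, \eqref{eq:m} and \eqref{eq:l} yield
\begin{equation}\label{eq:cross}
\frac{g_n^\ell(\sigma)\,g_n^m(\tau)}{g_n^m(\sigma)\,g_n^\ell(\tau)}
=\frac{h_n(\ell\tau)}{h_n(\ell\sigma)}
=1+(q_\ell-1)\Bigl(\frac{v}{v+q_\ell}\Bigr)^2c_n(\sigma).
\end{equation}

Under the conditioning in $c_n(\sigma)$, Lemma~\ref{lem:cond} shows that the law
of $Y$ on $\Lambda_n\setminus D$ is a mixture of measures
$\Phi^{\Lambda_n\setminus D,\pi}_{p,q_\ell}$. By (F1), each of them dominates
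$\Phi^{\Lambda_n\setminus D,0}_{p,\bar q}$. Hence
\begin{equation}\label{eq:lower}
c_n(\sigma)\ge\Phi^{\Lambda_n,0}_{p,\bar q}(u\lra-u\mid I_D)>0,
\end{equation}
the last inequality holding because $d\ge2$ and $n>k$ leave room for a path
around $D$. As $q_\ell\ne1$, the ratio \eqref{eq:cross} differs from $1$. If
$\mu$ were $k$-Markovian, we would have $g_n^i(\sigma)=g_n^i(\tau)$ for all $i$,
and the ratio would equal $1$. This proves part 1.

Now suppose that $p>p_c^{\cH}(\bar q,d)$, and let
$\Psi=\Phi^0_{p,\bar q}(\,\cdot\mid I_D)$. The event $u\lra-u$ is a union of
cylinder events, so \eqref{eq:lower} and (F2) give the first inequality in
\[
\liminf_{n\to\infty}c_n(\sigma)\ge\Psi(u\lra-u)
\ge\Psi(u\lra\infty,\ -u\lra\infty)
\ge\Psi(u\lra\infty)^2\ge\theta^{\cH}(p,\bar q)^2>0 .
\]
The second is uniqueness of the infinite cluster, and the third is positive
association together with reflection symmetry. The fourth holds because no edge
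touching $D$ lies in $\cH$. Thus, for each $k$ and all large $n$, the ratio
\eqref{eq:cross} differs from $1$ by at least a positive constant that does not
depend on $k$.

If $\mu$ were quasilocal, its single-site conditional probabilities would have
continuous versions, which are uniformly continuous by compactness. The numbers
$g_n^i(\sigma)$ and $g_n^i(\tau)$ are averages of such a version over
configurations that all agree on $\Lambda_k\setminus\{0\}$. Their difference
would therefore tend to $0$ as $k\to\infty$, uniformly in $n>k$. Since
$g_n^i\ge a_i\delta$, the ratio \eqref{eq:cross} would tend to $1$, uniformly in
$n>k$. This contradiction proves 2(b) and 3(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2(a) and 3(a)]
Suppose that $\bar p<p_c(\bar q,d)$. Fix a finite set $W$, let
$U=W\cup\partial W$, and for $k$ with $U\subset\Lambda_k$ put
\[
\varepsilon_k=\Phi^{\Lambda_k,B_k}_{\bar p,\bar q}(U\lra B_k).
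\]
By (F2), $\limsup_k\varepsilon_k\le\Phi^1_{\bar p,\bar q}(U\lra B_j)$ whenever
$U\subset\Lambda_j$, and the right-hand side tends to $0$ as $j\to\infty$. Hence
$\varepsilon_k\to0$.

Let $\xi\in S^{\Z^d}$ and $n\ge k$. By Lemma~\ref{lem:cond} with
$\Lambda=\Lambda_n$ and $G=\Lambda_k$, the number $h_n(\xi)$ is an average of
products
\[
\prod_{i\in S}\Phi^{G_i,\pi_i}_{p,q_i}(I_W),
\]
where $G_i=\{x\in\Lambda_k:\xi_x=i\}$ does not depend on $n$, and $\pi_i$ is a
boundary condition on $G_i\cap B_k$. If $q_i=1$, the $i$th factor does not depend
on $\pi_i$. If $q_i\ne1$, then $q_i\ge q_\ell$, so the pairs $(p,q_i)$ and
$(\bar p,\bar q)$ satisfy \eqref{eq:comp}. By Lemma~\ref{lem:influence} and then
(F1), the $i$th factor varies with $\pi_i$ by at most
\[
\Phi^{G_i,G_i\cap B_k}_{\bar p,\bar q}(G_i\cap U\lra G_i\cap B_k)
\le\varepsilon_k .
\]
All factors lie in $[0,1]$, so the product varies by at most $s\varepsilon_k$,
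and
\[
|h_n(\xi)-h_{n'}(\xi)|\le s\varepsilon_k\qquad
\text{for all $\xi$ and all $n,n'\ge k$.}
\]
Thus $h_n$ converges uniformly. By \eqref{eq:bayes} and the bound
$h_n\ge\delta^{|W|}$, so does $g_n^\kappa$ for every $\kappa\in S^W$. Each
$g_n^\kappa$ depends on finitely many spins, so the limit is a continuous
version of $\P(X_W=\kappa\mid X_{\Z^d\setminus W})$.
\end{proof}

\end{document}
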